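\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{stat}{Statement}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Cyclic Words and the Degree Bound\\ for Invariants of $3\times3$ Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Lopatin's formulas for the highest degree of an
indecomposable invariant of $3\times3$ matrices and for the nilpotency degree
of a finitely generated relatively free algebra with the identity $x^3=0$.
The exact values are obtained in every characteristic without a computer.
\end{abstract}

\section{Introduction}

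Let $K$ be an infinite field, and let $p\ge0$ be its characteristic. The group
$GL_n(K)$ acts on $d$-tuples of $n\times n$ matrices by simultaneous
conjugation. The polynomial invariants of this action form a graded algebra
$R_{n,d}$. For a graded algebra $A$ we write $A(m)$ for its component of degree
$m$ and $A^+$ for the sum of its components of positive degree. The elements of
$(R_{n,d}^+)^2$ are called \emph{decomposable}. The largest degree $D(n,d,K)$
occurring in a minimal homogeneous system of generators of $R_{n,d}$ is the top
degree of $R_{n,d}^+/(R_{n,d}^+)^2$.

For $p=0$ the generators and relations of $R_{n,d}$ are classical, and
$D(n,d,K)\le n^2$ \cite{Pro,Raz}. For $0<p\le n$ there is no bound independent
of $d$ \cite{DKZ}, although $D(n,d,K)\le(d+1)n^4$ always holds \cite{DM}.

We shall use the two fundamental theorems on matrix invariants. Put
$F=K\langle x_1,\dots,x_d\rangle$, and for $f\in F$ let $f(X)$ be the value of
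$f$ at the generic $n\times n$ matrices $X_1,\dots,X_d$. A \emph{word} is a
monomial in the \emph{letters} $x_i$, non-empty unless we say otherwise. Define
$\si_k$ by $\det(\la E+U)=\sum_k\la^{n-k}\si_k(U)$, where $E$ is the identity
matrix.

\begin{enumerate}
\item[(I)] (Donkin \cite{Don}.) The algebra $R_{n,d}$ is generated by the
elements $\si_k(u(X))$, where $1\le k\le n$ and $u$ is a word.
\item[(II)] (Zubkov \cite{Zub}, in the form due to Vaccarino \cite{Vac}.) Let
$B$ be a commutative $K$-algebra, and let $\Delta:F\to B$ be a homogeneous
polynomial map of degree $n$ with $\Delta(1)=1$ and
$\Delta(fg)=\Delta(f)\Delta(g)$. Then there is a $K$-algebra homomorphism
$\varphi:R_{n,d}\to B$ such that $\Delta(f)=\varphi(\det f(X))$ for all $f\in F$.
\end{enumerate}
In \cite{Vac} the second theorem is stated for polynomial laws over
$\mathbb Z$. It gives (II) because polynomial maps over an infinite field are
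polynomial laws, and $R_{n,d}$ is obtained from the integral invariants by
extension of scalars \cite{Don}.

From now on $n=3$. Let $I$ be the ideal of $F$ generated by all $f^3$ with
$f\in F^+$, and put $N=N_d=F/I$. The \emph{nilpotency degree} $C(3,d,K)$ is the
least $m$ with $N(m)=0$. We give a new proof of the following two theorems of
Lopatin.

\begin{theorem}\label{thD}
We have $D(3,1,K)=3$, and for $d>1$
$$D(3,d,K)=\begin{cases}
6,& p=0\text{ or }p>3,\\
\max\{6,d+2\},& p=2,\\
3d,& p=3,\ d\text{ even or }d\equiv1\pmod 6,\\
3d-1,& p=3,\ d\equiv3,5\pmod 6.
\end{cases}$$
\end{theorem}

\begin{theorem}\label{thC}
For $d>1$
$$C(3,d,K)=\begin{cases}
6,& p=0\text{ or }p>3,\\
\max\{6,d+3\},& p=2,\\
3d+1,& p=3.
\end{cases}$$
\end{theorem}

They were proved in \cite{Lop1}, except that for $p=3$ an uncertainty of $1$
was left in Theorem~\ref{thD} for $d\equiv1\pmod6$ and in Theorem~\ref{thC} for
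odd $d$. The case $p=3$ rests there on a table of identities of degree up to
$9$, a computer verification, and a reduction of the defining relations of
$R_{3,d}$ by Amitsur's formula. The uncertainty was removed in \cite{Lop2},
where a basis of $N$ and a minimal system of generators of $R_{3,d}$ were found
by the composition method and further computer calculations.

Our proof has two main points. First, in every characteristic and every degree
$m\ge4$, the invariants modulo decomposable ones are exactly the cyclic words
modulo the relations $f^3g=0$. This follows from (I) and (II) by writing down
one cubic map (Section~3), and it makes a separate study of $\si_2$ and $\det$
in each characteristic unnecessary. Second, for $p=3$ we compute with
commutators instead of words. Products of commutators turn out to be
alternating, and the dependence on $d$ modulo $6$ comes from the Leibniz rule
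for a product of $(d-1)/2$ commutators. Section~2 is elementary and does not use
(I) or (II). Its last subsection serves only to remove the uncertainty, and it
is not needed for the theorems as stated in \cite{Lop1}.

Several ingredients are known. From \cite{Lop1} we take the identities
\eqref{basic}, the counting of squares for $p=2$, and, for $p=3$, the use of
signs of permutations and of the substitution of $1$ for a letter. The last two
appear here as the Grassmann algebra and the derivations $\partial_i$. For $p=3$
the description of trace relations by cyclic words is also in \cite{Lop1}.
Lemma~\ref{compare} is an analogue of Domokos's inequality
$C(n,d,K)\le D(n,d+1,K)$ \cite{Dom}. Lemma~\ref{squares} is Higgins's device
from the standard proof of the Nagata--Higman theorem. This device, a variant of
\eqref{jordan}, and the fact that for $p=3$ the product $[a,b][c,f]$ is
alternating and triple commutators are central can all be found in the paper of
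Kireeva, Krasilnikov and Shchigolev \cite[Section~2]{KKS}. Alternating products
of commutators with one triple commutator occur in the work of Deryabina and
Krasilnikov \cite{DK} on $3$-torsion in Lie nilpotent rings. Multiplicative maps
with values in the dual numbers were studied by Chenevier \cite{Che}. Whatever
we need from these sources is proved below.

\section{Cyclic words and the identity $a^3=0$}

\subsection{General remarks}

Throughout this section $d>1$. Put
$$T_2(a,b)=a^2b+aba+ba^2,\qquad T_3(a,b,c)=abc+acb+bac+bca+cab+cba.$$
As $K$ is infinite, these elements lie in $I$ for all $a,b,c\in F^+$. Moreover,
$I$ is spanned by $ua^3v$, $uT_2(a,b)v$ and $uT_3(a,b,c)v$, where $a,b,c$ are
words and $u,v$ are possibly empty words. In particular, $N$ is graded by
multidegree. For $f,g\in F^+$ we have in $N$
\begin{equation}\label{basic}
fgf=-f^2g-gf^2,\qquad fgf^2=-f^2gf,\qquad (fg)^2=g^2f^2.
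\end{equation}
The first identity is $T_2(f,g)=0$, and multiplying it by $f$ gives the second.
The third follows from $(fgf)g=-f^2g^2-gf^2g$ and $T_2(g,f^2)=0$.

Let $[F,F]$ be the linear span of the commutators $[f,g]=fg-gf$. Our main object
is the graded vector space
$$H=H_d=F^+/([F,F]+IF^+).$$
Denote its top degree by $h_d$ and the projection $F^+\to H$ by $\tau$. The
kernel of $\tau$ is spanned by the commutators and the elements $f^3g$ with
$f,g\in F^+$. Thus under $\tau$ we may permute factors cyclically, and we may
apply an identity of $N$ to one factor \emph{provided that another factor from
$F^+$ is present}. Hence \eqref{basic} gives, for $f,g\in F^+$,
\begin{align}
\tau(fghg)&=-\tau((fh+hf)g^2) &&(h\in F^+),\label{c1}\\
\tau((fg)^2hg)&=\tau((fg)^2fh)=0 &&(h\in F).\label{c2}
\end{align}
In \eqref{c2} a cube appears once $(fg)^2$ is replaced by $g^2f^2$.

In this section we find $h_d$ and $C(3,d,K)$. Theorem~\ref{thC} is contained in
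Propositions~\ref{p0}--\ref{p3}.

\begin{lemma}\label{compare}
$h_d\le C(3,d,K)\le h_{d+1}$.
\end{lemma}
\begin{proof}
If $N_d(m)=0$, then $H_d(m+1)=0$. This gives the first inequality. For the
second, put $z=x_{d+1}$. It suffices to show that $\tau(wz)\ne0$ in $H_{d+1}$
whenever $w\neq0$ in $N_d$.

Define a linear map $\rho$ with values in $N_d$ as follows. Put $\rho(uzv)=vu$
for possibly empty words $u,v$ in $x_1,\dots,x_d$, and let $\rho$ vanish on
words whose degree in $z$ is not $1$. Then $\rho$ kills commutators. Let
$f_i,g_i$ be the components of $f,g$ of degree $i$ in $z$. Modulo commutators,
the component of $f^3g$ of degree $1$ in $z$ is $f_0^3g_1+T_2(f_0,g_0)f_1$, and
$\rho$ kills it. So $\rho$ factors through $H_{d+1}$, and $\rho(wz)=w$.
\end{proof}

\begin{lemma}\label{squares}
Let $p\ne3$. Then for all $f,g,h,a,b\in F^+$
$$\tau(f^2ag^2b)=0,\qquad \tau(f^2a(gh+hg)b)=0.$$
\end{lemma}
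\begin{proof}
Consider $\sum_{i,j=0}^2f^{2-i}ag^jf^ig^{2-j}$ in $N$. For fixed $j$ the sum
over $i$ is $T_2(f,ag^j)g^{2-j}=0$. For fixed $i>0$ the sum over $j$ is
$f^{2-i}aT_2(g,f^i)=0$, while for $i=0$ it is $3f^2ag^2$. Hence $f^2ag^2=0$ in
$N$. This gives the first equality, and the second is its linearization.
\end{proof}

\subsection{The case of two letters}

\begin{stat}\label{six}
For every $p$ we have $\tau(x_1^2x_2^2x_1x_2)\ne0$. In particular, $h_d\ge6$.
\end{stat}
\begin{proof}
We use the well-known nilpotent pencil spanned by the $3\times3$ matrices
$A=E_{12}+E_{23}$ and $B=E_{21}-E_{32}$. One has $AB=E_{11}-E_{22}$,
$A^2B^2=-E_{11}$ and $\si_2(\alpha A+\beta B)=0$ for all $\alpha,\beta\in K$. A
word in $A,B$ has zero diagonal unless it contains $A$ and $B$ equally often.
Therefore all words of length at most $3$ have trace $0$.

For $f\in F^+$ put $\hat f=f(\la A,\la B,0,\dots,0)$, where $\la$ is a variable.
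Then $\la^4$ divides $\tr\hat f$, and $\la^3$ divides $\si_2(\hat f)$ and
$\det\hat f$. The Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
\tr(U^3V)=\tr(U)\tr(U^2V)-\si_2(U)\tr(UV)+\det(U)\tr(V),
\end{equation}
so $\la^7$ divides $\tr(\hat f^3\hat g)$ for $f,g\in F^+$. Thus the coefficient
of $\la^6$ in $\tr\hat f$ is a linear function on $H$. Its value at
$x_1^2x_2^2x_1x_2$ is $-1$.
\end{proof}

\subsection{The case of characteristic different from $2$ and $3$}

\begin{prop}\label{p0}
If $p=0$ or $p>3$, then $h_d=C(3,d,K)=6$.
\end{prop}
\begin{proof}
With the notation $a\circ b=ab+ba$ we have
\begin{equation}\label{jordan}
2abc=(ab)\circ c+a\circ(bc)-(ca)\circ b.
\end{equation}
Let $a_1,\dots,a_7\in F^+$. Applying \eqref{jordan} to $a_4a_5a_6$ and using
Lemma~\ref{squares}, we see that $\tau(a_1\cdots a_7)=0$ when $a_1=a_2$. By
cyclic symmetry the same holds when any two neighbouring factors coincide. So
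$\tau(a_1\cdots a_7)$ is skew-symmetric in the $a_i$, and
$$0=\tau(T_3(a_1a_2,a_3a_4,a_5a_6)a_7)=6\tau(a_1\cdots a_7).$$
Thus $h_d\le6$ for all $d$. Now apply Statement~\ref{six} and
Lemma~\ref{compare}.
\end{proof}

\subsection{The case of characteristic $2$}

\begin{prop}\label{p2}
If $p=2$, then $h_d=\max\{6,d+2\}$ and $C(3,d,K)=\max\{6,d+3\}$.
\end{prop}

We prove the upper and the lower bound separately.

\begin{stat}\label{up2}
If $m>\max\{6,d+2\}$, then $H(m)=0$.
\end{stat}
\begin{proof}
By the first identity in \eqref{basic}, a word with a repeated letter is equal
in $N$ to a linear combination of words of the same length which contain the
square of a letter. Apply this to the first $m-1$ letters of a word of length
$m$. We see that $H(m)$ is spanned by elements $\tau(x^2v)$, where $x$ is a
letter. Since $v$ has length $m-2>d$, we can apply it again to $v$. By
Lemma~\ref{squares}, only the terms in which the two squares are cyclically
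adjacent can survive. So it remains to consider $\tau(x^2y^2w)$, where $x\ne y$
are letters and $w$ has length $m-4\ge\max\{3,d-1\}$.

Suppose that $w$ contains neither $x$ nor $y$. Then it has a repeated letter,
and we may assume that it contains a square $z^2$. Since $w\ne z^2$, this square
is separated on both sides from $x^2$ or from $y^2$, and Lemma~\ref{squares}
applies.

Suppose that $w=axb$, where $a,b$ may be empty. If $b$ is empty, we get
$\tau(x^3y^2a)=0$. If both $a$ and $b$ are non-empty, then \eqref{basic} and
Lemma~\ref{squares} give
$$\tau(x^2y^2axb)=-\tau(xy^2ax^2b)=-\tau(y^2ax^2\cdot bx)=0.$$
If $a$ is empty, then $b=b_1b_2$ for some words $b_1,b_2$. The second equality
of Lemma~\ref{squares} gives $\tau(x^2y^2xb_1b_2)=-\tau(x^2y^2b_1xb_2)$, which
is zero by the preceding case.

Finally, reversal of words preserves the kernel of $\tau$. It reduces the case
when $w$ contains $y$ to the one just treated.
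\end{proof}

\begin{stat}\label{low2}
If $d\ge3$, then $\tau(x_1^2x_2x_1x_3\cdots x_d)\ne0$.
\end{stat}
\begin{proof}
Put $x=x_1$. For a word $u$ of multidegree $(3,1,\dots,1)$, written around a
circle, let $\nu(u)\in K$ be the number of pairs of adjacent letters $x$. On the
word in the statement $\nu$ equals $1$. It suffices to show that $\nu$ kills the
elements $a^3w$, $T_2(a,b)w$, $T_3(a,b,c)w$ of this multidegree, where $a,b,c,w$
are words. In the first two cases necessarily $a=x$.

We have $\nu(x^3w)=2=0$. The element $T_2(x,b)w$ consists of the cyclic words
$xxbw$, $xbxw$, $xxwb$. The two displayed letters $x$ are adjacent in two of
them. Each end of $b$ and of $w$ meets a displayed $x$ in two of them. No other
pair contributes, since $bw$ contains $x$ only once. So the total is even.

The element $T_3(a,b,c)w$ consists of the six cyclic arrangements of four
blocks. A pair inside a block is counted six times, and a given block is
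followed by another given block exactly twice. Again the total is even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p2}]
Statements \ref{six}--\ref{low2} give $h_d$. By Lemma~\ref{compare},
$6\le C(3,d,K)\le\max\{6,d+3\}$. Statement~\ref{low2} for $d+1$ letters shows
that the word $x_1^2x_2x_1x_3\cdots x_d$, of length $d+2$, is non-zero in $N_d$.
\end{proof}

\subsection{The case of characteristic $3$}

\begin{prop}\label{p3}
If $p=3$, then $C(3,d,K)=3d+1$. Moreover, $h_d=3d-1$ for $d\equiv3,5\pmod6$, and
$h_d=3d$ for all other $d$.
\end{prop}

Write $[a,b,c]=[[a,b],c]$. In characteristic $3$
\begin{equation}\label{engel}
T_2(a,b)=[b,a,a],\qquad T_3(a,b,c)=[c,a,b]+[c,b,a].
\end{equation}
Constant terms do not affect commutators, so $[b,a,a]=0$ for all $a,b\in N$.
Recall that a multilinear expression is alternating as soon as it vanishes
whenever two neighbouring arguments coincide. Thus $[a,b,c]$ is alternating on
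$N$. Put
$$\om(a_1,\dots,a_m)=\begin{cases}
[a_1,a_2][a_3,a_4]\cdots[a_{m-1},a_m],& m\text{ even},\\
[a_1,a_2,a_3][a_4,a_5]\cdots[a_{m-1},a_m],& m\ge3\text{ odd},
\end{cases}$$
with $\om=1$ for $m=0$ and $\om=0$ for $m=1$.

\begin{lemma}\label{comm}
The following holds for arbitrary elements of $N$.
\begin{enumerate}
\item[(a)] $[a,b]f[a,c]=0$, and $\om$ is alternating.
\item[(b)] Commutators commute with each other, triple commutators are central,
and the product of two triple commutators is zero.
\item[(c)] $[\om(a_1,\dots,a_m),c]$ equals $k\,\om(a_1,\dots,a_m,c)$ if $m=2k$,
and equals $0$ if $m$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the Leibniz rule,
$$[a,ac,b]=[a[a,c],b]=[a,b][a,c]+a[a,c,b],\qquad [a,b,ac]=a[a,b,c].$$
Adding these equalities gives $[a,b][a,c]=0$. Since $[a,b]f=[a,bf]-b[a,f]$, we
also get $[a,b]f[a,c]=0$. It follows that $\om$ vanishes when two neighbouring
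arguments coincide, whether or not they belong to the same factor.

(b) Commutators commute because $[a,b][c,f]$ is alternating. Consequently,
\begin{gather*}
[[a,b,c],f]=[[a,b],c,f]=[c,f,[a,b]]=0,\\
[[a,b],c]\,[[f,g],h]=-[[a,b],[f,g]]\,[c,h]=0.
\end{gather*}

(c) Expand by the Leibniz rule. For $m=2k$ each of the $k$ terms equals
$\om(a_1,\dots,a_m,c)$, by (a) and (b). For odd $m$ each term vanishes by (b).
\end{proof}

Put $e=e_d=x_1^2\cdots x_d^2\,\om(x_1,\dots,x_d)\in N_d$.

\begin{stat}\label{top}
We have $N(m)=0$ for $m>3d$, and $N(3d)=Ke$. The component of $[N,N]$ of degree
$3d$ is zero if $d$ is even, and is spanned by $ke$ if $d=2k+1$.
\end{stat}
\begin{proof}
For $J=\{j_1<\dots<j_m\}\subseteq\{1,\dots,d\}$ put
$\om_J=\om(x_{j_1},\dots,x_{j_m})$. By Lemma~\ref{comm}, the span $Z$ of the
$\om_J$ is a subalgebra which contains all $[x_i,x_j]$ and satisfies
$[Z,x_i]\subseteq Z$. Let $u$ be a word and $z\in Z$. Interchanging two adjacent
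letters of $u$ changes $uz$ by a term containing a commutator $[x_i,x_j]$.
Moving this commutator to the right, we write the term as a sum of elements of
$vZ$ with shorter, possibly empty, words $v$. By induction on the length, $N$ is
spanned by the elements
$$q\,\om_J,\qquad q=x_1^{r_1}\cdots x_d^{r_d},\quad 0\le r_i\le2.$$
This proves the first assertion.

Since $[f,gh]=[fg,h]+[hf,g]$, the space $[N,N]$ is spanned by the elements
$[q\om_J,x_i]$. In degree $3d$ only those of multidegree $(3,\dots,3)$ can be
non-zero, and for them $J$ contains every $j\ne i$. Now $[q,x_i]$ is a sum of
terms $q_1[x_j,x_i]q_2$ with $j\neq i$. As $\om$ is alternating, for each such
$j$ we can write $\om_J$ as a product beginning with a factor $[x_j,c]$,
$c\in N$. So $[q,x_i]\om_J=0$ by Lemma~\ref{comm}(a), and
$$[q\om_J,x_i]=q[\om_J,x_i].$$
By Lemma~\ref{comm}(a),(c) this is zero unless $i\notin J$ and $|J|$ is even. In
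that case $d=2k+1$, $|J|=2k$, $q=x_1^2\cdots x_d^2$, and we obtain $\pm ke$.
\end{proof}

Let $\partial_i$ be the derivation of $F$ which sends $x_i$ to $1$ and the other
letters to $0$. By \eqref{engel}, $\partial_i(f^3)=[\partial_if,f,f]\in I$. Hence
$\partial_i$ acts on $N$. It preserves $[N,N]$ and kills every $\om_J$.

\begin{stat}\label{nonzero}
$e\ne0$.
\end{stat}
\begin{proof}
Since $\partial_1^2\cdots\partial_d^2e=2^d\om(x_1,\dots,x_d)$, it suffices to
show that $\om(x_1,\dots,x_d)\notin I$. The multilinear part of $I$ is spanned
by elements $uT_3(a,b,c)v$. So we only need elements $y_1,\dots,y_d$ of some
algebra such that
\begin{equation}\label{model}
T_3\text{ vanishes on words in }y_1,\dots,y_d,\qquad \om(y_1,\dots,y_d)\ne0.
\end{equation}
For even $d$ take the generators of a Grassmann algebra. Its commutators are
central, so $T_3=0$ by \eqref{engel}, while
$\om(y_1,\dots,y_d)=2^{d/2}y_1\cdots y_d$. For odd $d$ such elements are
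constructed in Subsection~\ref{odd}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p3}]
Statements \ref{top} and \ref{nonzero} give $C(3,d,K)=3d+1$.

We have $\tau(T_2(a,b))=3\tau(a^2b)=0$ and $\tau(T_3(a,b,c))=3\tau(abc+acb)=0$.
By \eqref{c2}, $\tau(a^3)=0$ for every word $a$ of length at least $2$. Thus in
degrees $m\ge4$ the map $\tau$ kills all of $I$, and $H(m)=(N/[N,N])(m)$.

By Statements \ref{top} and \ref{nonzero}, $h_d\le3d$, with equality exactly
when $d$ is even or $d=2k+1$ with $3\mid k$.

It remains to see that $h_d\ge3d-1$ for odd $d$. Apply $\partial_d^2$ and then
put $x_d=0$. This takes $[N_d,N_d]$ into $[N_{d-1},N_{d-1}]$, and it takes
$x_d^2e_{d-1}$ to $2e_{d-1}$. The latter is not in $[N_{d-1},N_{d-1}]$, because
$d-1$ is even. So the element $x_d^2e_{d-1}$, of degree $3d-1$, is not in
$[N_d,N_d]$.
\end{proof}

\begin{remark}
If Statement~\ref{nonzero} is used for even $d$ only, the same argument gives
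$C(3,d,K)\in\{3d,3d+1\}$ for odd $d$, $h_d\in\{3d-1,3d\}$ for $d\equiv1\pmod6$,
and the exact values in all other cases. This is all that the theorems of
\cite{Lop1} require.
\end{remark}

\subsection{The case of characteristic $3$ and odd $d$}\label{odd}

We construct elements satisfying \eqref{model}. Let $\Lambda$ be the Grassmann
algebra with generators $\eta,\theta_1,\dots,\theta_d$. Let $\delta_i$ be the
linear map which multiplies a monomial containing $r$ of the $\theta_j$ by the
central element $r\eta\theta_i$. It is a derivation of $\Lambda$, and
$\delta_i\delta_j=0$. We claim that $\Lambda$ embeds in an algebra with elements
$y_1,\dots,y_d$ such that
\begin{equation}\label{ore}
[y_i,\alpha]=\delta_i(\alpha)\quad(\alpha\in\Lambda),\qquad
[y_i,y_j]=\theta_i\theta_j.
\end{equation}
Let $B_k$ be generated by $\Lambda$ and $y_1,\dots,y_k$ subject to these
relations. Extend $\delta_k$ to a derivation of $B_{k-1}$ by
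$\delta_k(y_i)=\theta_k\theta_i$. This respects the first relation, since
$\theta_k\theta_i$ is central in $\Lambda$ and
$\delta_i\delta_k=\delta_k\delta_i=0$ on $\Lambda$. It respects the second, since
$$[\theta_k\theta_i,y_j]+[y_i,\theta_k\theta_j]-\delta_k(\theta_i\theta_j)
=-6\eta\theta_i\theta_j\theta_k=0.$$
Therefore $B_k$ is the ring of differential polynomials $B_{k-1}[y_k;\delta_k]$,
which contains $B_{k-1}$. The claim follows.

To each formal word $u$ in the $y_i$ assign $u'\in B_d$ by the rules
$$y_i'=\theta_i,\qquad (uv)'=uv'+u'v+\eta u'v'\quad(v\text{ a letter}).$$
Note that $\eta$ commutes with $u$ and anticommutes with $u'$. We show by
induction on the total length that for all words $u,w$
\begin{equation}\label{prime}
[u,w]=u'w',\qquad [u,w']=\eta u'w'.
\end{equation}
The first equality implies $u'w'=-w'u'$. For letters, \eqref{prime} is contained
in \eqref{ore}. If $v$ is a letter, the induction hypothesis and $\eta^2=0$ give
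\begin{align*}
[uv,w]&=uv'w'+u'w'v=uv'w'+u'(vw'-\eta v'w')=(uv)'w',\\
[w,uv]&=w'u'v+uw'v'=w'u'v+(w'u+\eta u'w')v'=w'(uv)',\\
[uv,w']&=\eta uv'w'+\eta u'w'v=\eta(uv)'w',\\
[w,(uv)']&=w'u'v'+\eta uw'v'+\eta w'u'v+u'w'v'=\eta w'(uv)'.
\end{align*}
This proves \eqref{prime}. Hence for any words $u,v,w$
$$[u,v,w]=[u'v',w]=-2\eta u'v'w'=\eta u'v'w'.$$
The right-hand side is skew-symmetric, so $T_3$ vanishes on words by
\eqref{engel}. For odd $d\ge3$ we get
$\om(y_1,\dots,y_d)=\eta\theta_1\cdots\theta_d\ne0$, as required.

\section{The algebra of invariants}

Here $p$ is arbitrary, $R=R_{3,d}$ and $Q=R^+/(R^+)^2$.

\subsection{An auxiliary result}

\begin{lemma}\label{lift}
Let $m\ge4$, and let $t$ be a linear function on $F^+$ which vanishes on the
kernel of $\tau$ and in all degrees other than $m$. Then there is a homomorphism
$\varphi:R\to K[\eps]/(\eps^2)$ such that $\varphi(R^+)\subseteq K\eps$ and
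$\varphi(\tr f(X))=\eps\,t(f)$ for all $f\in F^+$.
\end{lemma}
\begin{proof}
We first define forms $t_2,t_3$ which will correspond to $\si_2$ and $\det$. For
a word $u=x_{i_1}\cdots x_{i_r}$ put $u^*=x_{i_r}^2\cdots x_{i_1}^2$. By
\eqref{basic}, $u^*=u^2$ in $N$. For all words $u,v$ we have
\begin{equation}\label{words}
t((uv)^*)=t(u^2v^2),\qquad 2t(u^*)=-t(u^2),\qquad t(u^3)=0.
\end{equation}
The first equality holds because $(uv)^*=v^*u^*$. If $u$ is a letter, the other
two hold because $m\ge4$. Otherwise $u$ is a product of two words, and they
follow from the first equality, \eqref{c1} and \eqref{c2}.

For $f=\sum_uc_uu\in F^+$ put
$$t_2(f)=\sum_uc_u^2\,t(u^*)-\sum_{\{u,v\}}c_uc_v\,t(uv),\qquad
t_3(f)=\sum_{(u,v,w)}c_uc_vc_w\,t(uvw).$$
Here $\{u,v\}$ runs over unordered pairs of distinct words, and $(u,v,w)$ runs
over triples of words, not all equal, taken up to cyclic permutation. Expanding
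and using the last two equalities of \eqref{words}, we get for $f,g\in F^+$
\begin{equation}\label{sum}
\begin{aligned}
t_2(f+g)&=t_2(f)+t_2(g)-t(fg),\\
t_3(f+g)&=t_3(f)+t_3(g)+t(f^2g+fg^2).
\end{aligned}
\end{equation}
Next,
\begin{equation}\label{product}
t_2(fg)=t(f^2g^2),\qquad t_3(fg)=0.
\end{equation}
Indeed, $t_2(fg)-t(f^2g^2)$ is additive in $f$ and in $g$, by \eqref{sum} and
\eqref{c1}. So is $t_3(fg)$, by \eqref{sum} and \eqref{c2}. Both expressions
vanish when $f$ and $g$ are scalar multiples of words.

Put $\ell=t+t_2+t_3$. Formulas \eqref{sum} and \eqref{product} give
\begin{align*}
\ell(f+g+fg)-\ell(f)-\ell(g)
&=t(-fg+f^2g+fg^2)+t(fg+f^2g^2)\\
&\quad+t\bigl(-(f+g)fg+(f+g)^2fg+(f+g)(fg)^2\bigr)\\
&=t(2f^2g^2+fgfg)=0,
\end{align*}
where we used $t(f^3g)=t(g^3f)=0$, then \eqref{c2} with $h=1$, and finally
\eqref{c1}.

Now define a homogeneous cubic map $\Delta:F\to K[\eps]/(\eps^2)$ by
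$$\Delta(\la+f)=\la^3+\eps\bigl(\la^2t(f)+\la t_2(f)+t_3(f)\bigr)
\qquad(\la\in K,\ f\in F^+).$$
Since $\Delta(1+f)=1+\eps\ell(f)$, the last computation says that $\Delta$ is
multiplicative on $1+F^+$. By homogeneity it is multiplicative on elements with
non-zero constant terms. As $K$ is infinite, it is multiplicative everywhere.

Let $\varphi$ be the homomorphism given by (II). Comparing the coefficients of
the powers of $\la$, we see that $\varphi$ sends $\tr f(X)$, $\si_2(f(X))$ and
$\det f(X)$ to $\eps t(f)$, $\eps t_2(f)$ and $\eps t_3(f)$, respectively. By
(I), $\varphi(R^+)\subseteq K\eps$.
\end{proof}

\subsection{The case of arbitrary characteristic}

\begin{prop}\label{iso}
For every $m\ge4$ the map $f\mapsto\tr f(X)$ induces an isomorphism
$H(m)\to Q(m)$.
\end{prop}
\begin{proof}
The map is well defined by \eqref{CH}.

By (I), the space $Q(m)$ is spanned by traces of words and by elements
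$\si_2(UV)$ and $\det(UV)$, where $U,V$ are words in the generic matrices. The
element $\det(UV)=\det U\det V$ is decomposable. The adjugate of $U$ is
$\adj U=U^2-\tr(U)U+\si_2(U)E$, so
$$\si_2(UV)=\tr\adj(UV)=\tr(\adj V\,\adj U)\equiv\tr(V^2U^2)\pmod{(R^+)^2}.$$
Hence the map is surjective.

Let $f\in F(m)$ and $\tau(f)\ne0$. Choose $t$ as in Lemma~\ref{lift} with
$t(f)\ne0$. The corresponding homomorphism $\varphi$ kills $(R^+)^2$ but not
$\tr f(X)$. Hence the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
Let $d>1$. Since $h_d\ge6$, Proposition~\ref{iso} gives $D(3,d,K)=h_d$, and
$h_d$ was found in Propositions \ref{p0}--\ref{p3}. For $d=1$ the algebra $R$ is
the polynomial algebra in $\tr X_1$, $\si_2(X_1)$ and $\det X_1$, by (I) and the
theorem on symmetric polynomials. Thus $D(3,1,K)=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Che} G.~Chenevier, \emph{The $p$-adic analytic space of
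pseudocharacters of a profinite group and pseudorepresentations over arbitrary
rings}, arXiv:0809.0415.

\bibitem{DM} H.~Derksen, V.~Makam, \emph{Generating invariant rings of quivers
in arbitrary characteristic}, J. Algebra 489 (2017), 435--445.

\bibitem{DK} G.~Deryabina, A.~Krasilnikov, \emph{The torsion subgroup of the
additive group of a Lie nilpotent associative ring of class $3$},
arXiv:1308.4172.

\bibitem{Dom} M.~Domokos, \emph{Polynomial bound for the nilpotency index of
finitely generated nil algebras}, Algebra Number Theory 12 (2018), 1233--1242.

\bibitem{DKZ} M.~Domokos, S.~G.~Kuzmin, A.~N.~Zubkov, \emph{Rings of matrix
invariants in positive characteristic}, J. Pure Appl. Algebra 176 (2002),
61--80.

\bibitem{Don} S.~Donkin, \emph{Invariants of several matrices}, Invent. Math.
110 (1992), 389--401.

\bibitem{KKS} E.~Kireeva, A.~Krasilnikov, V.~Shchigolev, \emph{The finite basis
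problem for varieties modulo $x^3=0$}, arXiv:2611.03923.

\bibitem{Lop1} A.~A.~Lopatin, \emph{The algebra of invariants of $3\times3$
matrices over a field of arbitrary characteristic}, Comm. Algebra 32 (2004),
2863--2883; arXiv:math/0606486.

\bibitem{Lop2} A.~A.~Lopatin, \emph{Relatively free algebras with the identity
$x^3=0$}, Comm. Algebra 33 (2005), 3583--3605; arXiv:math/0606519.

\bibitem{Pro} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices},
Adv. Math. 19 (1976), 306--381.

\bibitem{Raz} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras
over a field of characteristic zero}, Izv. Akad. Nauk SSSR Ser. Mat. 38 (1974),
723--756.

\bibitem{Vac} F.~Vaccarino, \emph{Homogeneous multiplicative polynomial laws are
determinants}, J. Pure Appl. Algebra 213 (2009), 1283--1289; arXiv:math/0406203.

\bibitem{Zub} A.~N.~Zubkov, \emph{On a generalization of the Razmyslov--Procesi
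theorem}, Algebra and Logic 35 (1996), 241--254.

\end{thebibliography}
\end{document}
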